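\documentclass[centertags]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\uAss}{\mathtt{uAss}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mapu}{\operatorname{Map}_{\mathrm{u}}}
\newcommand{\Mapn}{\operatorname{Map}_{\mathrm{nu}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Alg}{\underline{\operatorname{Alg}}}
\newcommand{\Str}{\underline{\operatorname{Str}}}
\newcommand{\QCoh}{\underline{\operatorname{QCoh}}}
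\newcommand{\Spec}{\mathbb{R}\underline{\operatorname{Spec}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Corner algebras and moduli of unital algebras]
{Corner algebras and the moduli stack of unital associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A30, 14D23, 18N40, 18N60}
\keywords{associative algebra, unit, idempotent, corner algebra, model category, moduli stack}

\begin{abstract}
Muro proved that, in homotopical algebraic geometry, forgetting the unit is an affine monomorphism, locally of finite presentation, between moduli stacks of associative algebras with perfect underlying module. We give a short proof of this theorem which uses neither the homotopy theory of operads nor any earlier result on homotopy units. Units are unique because the corner algebra $eSe$ of an idempotent is a retract of $S$, and affineness comes from the adjoint functor theorem. The base category no longer needs to be simplicial or complicial.
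\end{abstract}

\maketitle

\section{Introduction}

Fix a finitely generated free module $M$ over a commutative ring $\Bbbk$. As $B$ runs over commutative $\Bbbk$-algebras, the associative products on $M\otimes B$ are the $B$-points of an affine scheme. The unital ones form an open affine subscheme, as Gabriel observed over a field \cite{gabriel}. That unital structures form a subfunctor at all is the computation $1=1\cdot 1'=1'$.

There is a second way of comparing unital and non-unital algebra. A multiplicative linear map $f\colon R\to S$ between unital algebras sends $1$ to an idempotent $e$, and it is then a unital map to the \emph{corner algebra} $eSe$:
\begin{equation}\label{classical}
\{f\colon R\to S\text{ multiplicative},\ f(1)=e\}=\{f\colon R\to eSe\text{ unital}\}.
\end{equation}
In homotopy theory a unit carries infinitely many coherence homotopies, and the computation $1=1\cdot1'=1'$ says nothing about them. Formula \eqref{classical}, however, can be derived as it stands, since $eSe$ is a retract of $S$ and is therefore homotopy invariant. This remark is the basis of the present paper.

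We work in a homotopical algebraic geometry (HAG) context of To\"en and Vezzosi \cite{hagII}. As in \cite{muro}, its base symmetric monoidal model category $\C V$ is assumed to satisfy the monoid axiom. For a commutative algebra $A$ in $\C V$, let $\QCoh(A)$, $\Alg_{\C V}(\Ass)(A)$ and $\Alg_{\C V}(\uAss)(A)$ be the nerves of the categories of weak equivalences between $A$-modules, associative $A$-algebras and unital associative $A$-algebras. These spaces assemble into stacks, see Section \ref{stacks}, and forgetting the unit is a morphism
\begin{equation}\label{forget}
\Alg_{\C V}(\phi)\colon\Alg_{\C V}(\uAss)\To\Alg_{\C V}(\Ass)
\end{equation}
over $\QCoh$. Its pull-back to a substack $F\subset\QCoh$ is written
$$\Alg_F(\phi)\colon\Alg_F(\uAss)\To\Alg_F(\Ass).$$
Its homotopy pull-back along the point $\Spec(A)\to\QCoh$ given by an $A$-module $M$ is a morphism between the \emph{stacks of algebra structures on $M$},
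\begin{equation}\label{forgetM}
\Str_M^{\uAss}\To\Str_M^{\Ass}.
\end{equation}
These two stacks are defined in the same way in \cite[\S5]{muro}, where $\Str^{\mathcal O}_M$ is denoted by $\underline{\Map}_{\operatorname{Op}(\C V)}(\mathcal O,\mathtt{End}_{\Mod(A)}(M))$.

\begin{thm}\label{main}
Let $M$ be a perfect $A$-module and let $F\subset\QCoh$ be a substack all of whose points are perfect modules.
\begin{enumerate}
\item The source and the target of \eqref{forgetM} are affine stacks, and $\Alg_F(\phi)$ is an affine morphism.
\item The morphisms \eqref{forget}, \eqref{forgetM} and $\Alg_F(\phi)$ are monomorphisms of stacks.
\item Suppose that weak equivalences in $\C V$ are closed under filtered colimits and that the tensor unit is homotopically finitely presented. Then \eqref{forgetM} is finitely presented and $\Alg_F(\phi)$ is categorically locally finitely presented.
\end{enumerate}
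\end{thm}

This is Muro's \cite[Theorem 1.3]{muro} with fewer hypotheses. In (2) and (3) he requires $\C V$ to be simplicial or complicial, and his finiteness conditions in (3) imply ours, see Remark \ref{hypotheses}.

The original proof rests on three substantial theorems. Part (1) uses the model category of operads and an extension, established in \cite[\S\S3--4]{muro}, of Rezk's description of spaces of algebra structures \cite{rezk}. Part (2) uses the main result of \cite{units}, that $\Ass\to\uAss$ is a homotopy epimorphism of operads. Part (3) uses Lurie's theorem on quasi-unital algebras \cite[\S5.4.3]{ha}, together with an auxiliary operad for quasi-units.

We need none of them. For (2) we apply the derived form of \eqref{classical} twice. The case $e=1$ reduces the problem to showing that the space of idempotents homotopic to $1$ is contractible. The case $R=0$ shows that the space of idempotents homotopic to $0$ is contractible, and $e\mapsto 1-e$ exchanges the two spaces. For (1) we check that the space of algebra structures on $M\Lotimes_AB$ preserves limits in $B$, and apply the adjoint functor theorem. Part (3) then amounts to descending one homotopy class and two equations along a filtered colimit.

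Homotopy units have been studied in many settings: with $\infty$-operads in \cite{ha}, with semi-simplicial objects in \cite{harpaz,haugseng,oldervoll}, and with $A$-infinity formulas in \cite{tanaka}. One could obtain (2) from Lurie's theorem and a rectification theorem, at the cost of the proofs of both. The arguments closest to ours are those of Lurie \cite[\S1.6]{dagVI} and of Braun, Chuang and Lazarev \cite[Theorem 8.1]{bcl}. They also exploit the idempotent which a unital algebra $R$ defines in its unitalization $R_+$, but they recover $R$ by a derived localization, which has to be computed. The corner is a right adjoint and needs no deriving. Formula \eqref{classical} is of course classical, but we have not seen it put to this use.

Several other ideas are borrowed, although we include their proofs. Lemma \ref{flat} is due to Muro \cite{htnso2,muro}, and Lemma \ref{cells} is a known relative left properness property, compare \cite{htnso2,bb}. Producing a strict unit by letting an algebra act on itself, as in Proposition \ref{existence}, is the idea behind Lurie's proof \cite[\S2.8]{dagII}. The proof of Lemma \ref{limits} is Muro's descent argument \cite[\S5]{muro}, applied to arbitrary cones instead of hypercovers.

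Our aim is only Theorem \ref{main}. We use that $\Ho\C V$ is additive, which is an axiom of HAG contexts, and we do not recover the results of \cite{muro,units,ha} on general operads or general monoidal categories.

Section \ref{prelim} sets the notation and lists the general facts we quote. Section \ref{invariance} contains the only point-set computation. In Section \ref{spaces} we prove uniqueness and existence of units, in Section \ref{stacks} descent and affineness, and in Section \ref{final} we deduce Theorem \ref{main}.

\section{Modules and algebras}\label{prelim}

Given a model category $\C M$, we write $\C M_\infty$ for the $\infty$-category obtained by inverting its weak equivalences. Size is handled with universes, as in \cite{hagII}. We use the following standard facts.
\begin{itemize}
\item[(M1)] Mapping spaces and limits in $\C M_\infty$ are the derived mapping spaces and homotopy limits of $\C M$, and the maximal $\infty$-groupoid of $\C M_\infty$ is the nerve $|w\C M|$ of the category of weak equivalences. A Quillen pair induces an adjunction between localizations, and so does an adjoint pair of functors which both preserve weak equivalences. See \cite{dk} and \cite[Chapter 7]{cisinski}.
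\item[(M2)] If $E$ is cofibrant, then $(E\downarrow\C M)_\infty\to E\downarrow\C M_\infty$ is an equivalence \cite[Corollary 7.6.13]{cisinski}.
\item[(M3)] If $\C M$ is left proper, then push-outs along cofibrations and transfinite compositions of cofibrations take objectwise weak equivalences of diagrams to weak equivalences \cite[Propositions 13.5.4 and 17.9.3]{hirschhorn}.
\end{itemize}

Until the end of Section \ref{spaces} we fix a commutative algebra $A$ in $\C V$ and write $\C C=\Mod(A)$, $\otimes=\otimes_A$ and $\unit=A$. By \cite[Assumptions 1.1.0.1--1.1.0.3]{hagII} and \cite[Theorem 4.1]{ss}, this category has the following properties.
\begin{itemize}
\item[(H1)] It is a proper combinatorial symmetric monoidal model category satisfying the monoid axiom. Its weak equivalences and fibrations are created in $\C V$.
\item[(H2)] It has a zero object $0$, the map from $X\amalg Y$ to the product of fibrant replacements of $X$ and $Y$ is always a weak equivalence, and $\Ho\C C$ is additive.
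\item[(H3)] Tensoring with a cofibrant object preserves weak equivalences.
\end{itemize}
Property (H2) is postulated for $\C V$. It passes to $\C C$ because the forgetful functor preserves products and coproducts and creates weak equivalences. We write $[-,-]$ for morphisms in $\Ho\C C$ and $\pi_0X=[\unit,X]$, and we choose a cofibrant replacement $\tilde\unit\to\unit$.

Let $\Ass(\C C)$ and $\uAss(\C C)$ be the categories of associative algebras and of unital associative algebras in $\C C$. We call their objects \emph{algebras} and \emph{unital algebras}. Both are model categories, with weak equivalences and fibrations created in $\C C$, and so are the categories of modules and bimodules over a unital algebra, see \cite[Theorem 4.1]{ss} and \cite[Theorem 1.2]{htnso}. Mapping spaces of algebras and of unital algebras are denoted by $\Mapn$ and $\Mapu$. The initial unital algebra is $\unit$ and the final one is $0$.

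The forgetful functor $\uAss(\C C)\to\Ass(\C C)$ is right Quillen, with left adjoint the \emph{unitalization} $X_+=\unit\amalg X$. The latter preserves all weak equivalences by (H2), so
\begin{equation}\label{plus}
\Mapn(X,S)\simeq\Mapu(X_+,S)
\end{equation}
for every algebra $X$ and every unital algebra $S$.

The unit $\unit$ may fail to be cofibrant. The following notion from \cite{htnso2} takes care of this.

\begin{defn}
An object $X$ of $\C C$ is \emph{pseudo-cofibrant} if $X\otimes-$ preserves cofibrations. A (unital) algebra is pseudo-cofibrant if its underlying object is.
\end{defn}

\begin{lem}\label{flat}
\begin{enumerate}
\item The class of pseudo-cofibrant objects contains $0$ and $\unit$ and is closed under tensor products. If it contains the source of a cofibration, then it contains the target.
\item If $X$ is pseudo-cofibrant, then $X\otimes-$ preserves weak equivalences.
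\item If $f$ is a weak equivalence between pseudo-cofibrant objects, then $f\otimes Z$ is a weak equivalence for every object $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the last claim in (1) needs an argument. Given cofibrations $X\to Y$ and $K\to K'$, the map $Y\otimes K\to Y\otimes K'$ is a push-out of $X\otimes K\to X\otimes K'$ followed by a push-out product of cofibrations.

The map $\tilde\unit\otimes Z\to Z$ is a weak equivalence for cofibrant $Z$ by the unit axiom, and hence for all $Z$ by (H3). Thus $X\otimes-$ is weakly equivalent to $\tilde\unit\otimes X\otimes-$. Since $\tilde\unit\otimes X$ is cofibrant, (2) follows from (H3). By (2) we may take $Z$ cofibrant in (3), and then (H3) applies again.
\end{proof}

\section{Homotopy invariance of comma categories}\label{invariance}

We will need (M2) for a unital algebra $E$ which is only pseudo-cofibrant.

\begin{lem}\label{cells}
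Let $R\to S$ be a cofibration in $\uAss(\C C)$ with $R$ pseudo-cofibrant.
\begin{enumerate}
\item The map $R\to S$ is a cofibration in $\C C$, so $S$ is pseudo-cofibrant.
\item If $R\to R'$ is a weak equivalence in $\uAss(\C C)$ with $R'$ pseudo-cofibrant, then its push-out $S\to S'=S\amalg_RR'$ in $\uAss(\C C)$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $R\to S$ is a push-out of the map of free unital algebras $T(K)\to T(K')$ induced by a cofibration $i\colon K\to K'$. By \cite[proof of Lemma 6.2]{ss}, $S$ is the colimit in $\C C$ of a sequence $R=S_0\to S_1\to\cdots$ in which $S_{n-1}\to S_n$ is a push-out of
$$R^{\otimes(n+1)}\otimes i^{\square n},$$
where $i^{\square n}$ is the $n$-fold push-out product of $i$. This description is natural in the algebra $R$ under $T(K)$. The displayed maps are cofibrations by Lemma \ref{flat}(1), which gives (1). By Lemma \ref{flat}(3), the map $R^{\otimes(n+1)}\otimes Z\to R'^{\otimes(n+1)}\otimes Z$ is a weak equivalence for all $Z$, in particular for the source and the target of $i^{\square n}$. Hence (M3) shows inductively that each $S_n\to S'_n$ is a weak equivalence, and then that $S\to S'$ is one.

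Since $S$ and $S'$ are again pseudo-cofibrant, both claims extend by induction to transfinite compositions of such push-outs, using (M3) at limit ordinals. Every cofibration is a retract under $R$ of such a composition.
\end{proof}

Taking $R=\unit$, we see that cofibrant unital algebras are pseudo-cofibrant. A cofibrant algebra $X$ is even cofibrant in $\C C$, being the cofiber of $\unit\to X_+$.

\begin{cor}\label{comma}
If $E$ is a pseudo-cofibrant unital algebra, then the functor
$$(E\downarrow\uAss(\C C))_\infty\To E\downarrow\uAss(\C C)_\infty$$
is an equivalence.
\end{cor}

\begin{proof}
Let $\tilde E\to E$ be a cofibrant replacement. In the Quillen pair $\tilde E\downarrow\uAss(\C C)\rightleftarrows E\downarrow\uAss(\C C)$, the right adjoint creates weak equivalences, and the unit is a weak equivalence on cofibrant objects by Lemma \ref{cells}(2). So the pair is a Quillen equivalence, and we can apply (M2) to $\tilde E$.
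\end{proof}

\section{Spaces of algebras}\label{spaces}

A map of spaces is a \emph{homotopy monomorphism} if its homotopy fibers are empty or contractible. Equivalently, it induces an equivalence on the space of paths between any two points. Uniqueness of units is the following statement.

\begin{thm}\label{unique}
The forgetful map $|w\uAss(\C C)|\to|w\Ass(\C C)|$ is a homotopy monomorphism.
\end{thm}

An \emph{idempotent} in a unital algebra $S$ is a morphism $e\colon\unit\to S$ in $\Ass(\C C)$. It amounts to a unital morphism $E\to S$ from the pseudo-cofibrant unital algebra
$$E=\unit_+=\unit\amalg\unit.$$
The \emph{corner} $eSe$ is the retract of $S$ in $\C C$ which splits the idempotent endomorphism $x\mapsto exe$. Here and below, formulas with elements abbreviate the evident composites of structure maps. The product of $S$ restricts to $eSe$ and makes it a unital algebra with unit $e$.

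The unit $\unit\to R$ of a unital algebra induces a morphism $E\to R_+$. The next lemma is the derived form of \eqref{classical}.

\begin{lem}\label{corner}
Let $R$ and $S$ be unital algebras and let $e$ be an idempotent in $S$. There is a homotopy fiber sequence over the point $e$,
$$\Mapu(R,eSe)\To\Mapu(R_+,S)\To\Mapu(E,S).$$
For $e=1$, the first arrow corresponds under \eqref{plus} to the forgetful map.
\end{lem}

\begin{proof}
A morphism $R_+\to S$ under $E$ is an algebra morphism $f\colon R\to S$ with $f(1)=e$. It satisfies $f(x)=f(1x1)=ef(x)e$, so it is the same as a unital morphism $R\to eSe$. We therefore have an adjoint pair
$$\xymatrix@C=60pt{\uAss(\C C)\ar@<.5ex>[r]^-{R\,\mapsto\,R_+}&E\downarrow\uAss(\C C).\ar@<.5ex>[l]^-{(S,e)\,\mapsto\,eSe}}$$
The left adjoint preserves weak equivalences by (H2). So does the right adjoint, because it sends each morphism to a retract of that morphism in $\C C$. Hence $\Mapu(R,eSe)$ is the mapping space from $R_+$ to $S$ in $(E\downarrow\uAss(\C C))_\infty$. By Corollary \ref{comma}, this is the homotopy fiber in the statement. For $e=1$, both maps in the last claim apply $(-)_+$ and then compose with the counit $S_+\to S$.
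\end{proof}

Let $t\in\pi_0E$ be the class of the universal idempotent, that is, of the inclusion of the second summand. For $c\in\pi_0S$, let $Z_c\subset\Mapu(E,S)$ be the union of the components of the maps which send $t$ to $c$.

\begin{lem}\label{contractible}
For every unital algebra $S$, the spaces $Z_0$ and $Z_1$ are contractible.
\end{lem}

\begin{proof}
Take $R=0$. Then $R_+=\unit$ is initial, so $\Mapu(R_+,S)$ is contractible. It maps to $Z_0$, and we claim that the homotopy fiber over every point of $Z_0$ is contractible. By Corollary \ref{comma}, after replacing $S$ with an equivalent unital algebra, we may assume that the point is a strict idempotent $e$. Its class in $\pi_0S$ is zero. The unit of $eSe$ is the image of $e$ under the retraction $S\to eSe$, so it is zero in $\pi_0(eSe)$. The identity of $eSe$ is multiplication by this unit, so it is zero in $\Ho\C C$. Thus $eSe$ is weakly equivalent to the final unital algebra. By Lemma \ref{corner} the homotopy fiber is $\Mapu(0,eSe)\simeq*$, as claimed. Hence $Z_0$ is contractible.

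Now let $J$ be a fibrant replacement of $\unit$ in $\uAss(\C C)$. The idempotent $(0,1)$ in $J\times J$ defines a unital morphism $E\to J\times J$. By (H2), its image in the additive category $\Ho\C C$ is the invertible matrix
$$\begin{pmatrix}1&0\\1&1\end{pmatrix}\colon\unit\oplus\unit\To\unit\oplus\unit,$$
so it is a weak equivalence. Exchanging the factors of $J\times J$ therefore gives an automorphism of $E$ in $\uAss(\C C)_\infty$, which sends $t$ to $1-t$. Composition with it is an equivalence $Z_0\simeq Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $R$ and $S$ be unital algebras. Since $Z_1$ is contractible, Lemma \ref{corner} for $e=1$ shows that the forgetful map
$$\Mapu(R,S)\To\Mapn(R,S)$$
is an equivalence onto the components of those $f$ with $f(1)=1$ in $\pi_0S$. Every equivalence $f$ has this property, because it induces an isomorphism of semigroups in $\Ho\C C$, and a semigroup in a monoidal category has at most one unit. Moreover, the forgetful functor reflects equivalences. So the spaces of unital and of non-unital equivalences from $R$ to $S$ agree. By (M1), these are the spaces of paths from $R$ to $S$ in $|w\uAss(\C C)|$ and in $|w\Ass(\C C)|$.
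\end{proof}

For part (3) of Theorem \ref{main} we also need to know which components are hit.

\begin{defn}
A \emph{quasi-unit} of an algebra $X$ is an element $u\in\pi_0X$ which is a two-sided unit for the semigroup defined by $X$ in $\Ho\C C$.
\end{defn}

\begin{prop}\label{existence}
An algebra $X$ is weakly equivalent in $\Ass(\C C)$ to a unital algebra if and only if it has a quasi-unit.
\end{prop}

\begin{proof}
The condition is clearly necessary. Conversely, let $u$ be a quasi-unit. We may assume that $X$ is fibrant and cofibrant in $\Ass(\C C)$, so that $X_+$ is pseudo-cofibrant. Choose a trivial fibration $q\colon P\to X$ of $X_+$-bimodules with $P$ cofibrant. Each generating cofibration $X_+\otimes i\otimes X_+$ of bimodules is a cofibration of right modules, because $X_+\otimes i$ is a cofibration in $\C C$. Hence $P$ is cofibrant as a right module.

Write $\Hom$ for the $\C C$-valued morphism objects of right $X_+$-modules. The left action on $P$ is an algebra morphism $\lambda\colon X\to\Hom(P,P)$ with unital target. We show that it is a weak equivalence. Since $P$ is cofibrant, $q_*\colon\Hom(P,P)\to\Hom(P,X)$ is a trivial fibration. The composite $q_*\lambda$ sends $x$ to $p\mapsto xq(p)$, so it is the restriction map
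$$(jq)^*\colon X=\Hom(X_+,X)\To\Hom(P,X),$$
where $j\colon X\to X_+$ is the inclusion. Let $H=\mathbb R\Hom(-,X)$, a contravariant functor from the homotopy category of right modules to $\Ho\C C$. The canonical map $X\to H(X_+)=\Hom(\tilde\unit\otimes X_+,X)$ is invertible by the unit axiom \cite[Lemma 4.2.7]{hovey}. Thus $(jq)^*$ represents $H(j)$, and it suffices to prove that $H(j)$ is invertible.

Represent $u$ by a map $\tilde\unit\to X$ and extend it to a map of right modules $\tilde\unit\otimes X_+\to X$. This defines $r\colon X_+\to X$ in the homotopy category of right modules. In $\Ho\C C$, the composite $rj$ is left multiplication by $u$. So $rj$ is invertible, and so is $H(j)H(r)=H(rj)$. On the other hand, $H(r)H(j)=H(jr)\colon X\to X$ is right multiplication by $u$, which is also invertible. Hence $H(j)$ has inverses on both sides.
\end{proof}

\section{Stacks of algebras}\label{stacks}

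We now let the commutative algebra vary. Let $\mathcal O$ be $\Ass$ or $\uAss$, and for a commutative algebra $B$ in $\C V$ put
$$\mathcal D(B)=\Mod(B)_\infty,\qquad\mathcal A(B)=\mathcal O(\Mod(B))_\infty.$$
These localizations can be computed on the full subcategories of pseudo-cofibrant objects, since those contain the cofibrant ones. Given $B\to B'$, the functor $-\otimes_BB'$ preserves pseudo-cofibrant modules, because the generating cofibrations of $\Mod(B')$ are extended from $\Mod(B)$. It preserves weak equivalences between them by Lemma \ref{flat}(3). So $\mathcal D$ and $\mathcal A$ are functors to $\infty$-categories, and the forgetful functors form a natural transformation $\xi\colon\mathcal A\to\mathcal D$. On maximal $\infty$-groupoids we get the morphism of simplicial presheaves
$$\Alg_{\C V}(\mathcal O)\To\QCoh$$
considered in \cite[\S5]{muro}. Forgetting the unit commutes with $-\otimes_BB'$, and this defines \eqref{forget}.

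Each $\xi\colon\mathcal A(B)\to\mathcal D(B)$ is conservative, and it preserves limits since it comes from a right Quillen functor. It also commutes with extension and restriction of scalars, including the unit and the counit of this adjunction. Indeed, this holds strictly before localizing, and extension of scalars need not be derived on pseudo-cofibrant objects.

For a $B$-module $N$, we regard $\Str^{\mathcal O}_N$ as a functor on commutative $B$-algebras. By definition, $\Str^{\mathcal O}_N(B')$ is the fiber of $\xi\colon\mathcal A(B')\to\mathcal D(B')$ at $N\Lotimes_BB'$.

Both descent and affineness will follow from the next lemma. Its proof uses a general description of right adjoints \cite[Theorem B]{hy}. Let $\Phi_i\colon\mathcal X\to\mathcal X_i$, $i\in I$, be a cone over a small diagram of $\infty$-categories, where $\mathcal X$ is complete and each $\Phi_i$ has a right adjoint $\Psi_i$. Then $\Phi\colon\mathcal X\to\lim_i\mathcal X_i$ has the right adjoint $(Y_i)\mapsto\lim_i\Psi_iY_i$. The unit and the counit are the canonical maps
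\begin{equation}\label{unitcounit}
X\To\lim\nolimits_i\Psi_i\Phi_iX,\qquad\Phi_k(\lim\nolimits_i\Psi_iY_i)\To\Phi_k\Psi_kY_k\To Y_k,\quad k\in I.
\end{equation}

\begin{lem}\label{limits}
Let $B\to B_i$, $i\in I$, be a cone over a small diagram of commutative algebras, and let $N$ be a $B$-module such that $N\to\lim_iN\Lotimes_BB_i$ is an equivalence in $\mathcal D(B)$. Then $\Str^{\mathcal O}_N(B)\to\lim_i\Str^{\mathcal O}_N(B_i)$ is an equivalence.
\end{lem}

\begin{proof}
The map in question is the map between the vertical fibers, at $N$ and $\Phi N$, in the square
$$\xymatrix{\mathcal A(B)\ar[r]^-\Phi\ar[d]_\xi&\lim_i\mathcal A(B_i)\ar[d]^\xi\\
\mathcal D(B)\ar[r]^-\Phi&\lim_i\mathcal D(B_i).}$$
Both rows are left adjoints. Hence each row restricts to an equivalence from the full subcategory of objects with invertible unit to the full subcategory of objects with invertible counit. The functors $\xi$ take the maps \eqref{unitcounit} for algebras to the same maps for modules, and they are conservative. So the two subcategories in the top row are the preimages of those in the bottom row. By hypothesis the unit is invertible at $N$. Therefore both fibers can be computed in the restricted square, whose rows are equivalences.
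\end{proof}

\begin{cor}\label{descent}
The simplicial presheaf $\Alg_{\C V}(\mathcal O)$ is a stack.
\end{cor}

\begin{proof}
By \cite[Corollary 1.3.2.4]{hagII}, we must show that it sends three kinds of cones to limit cones: weak equivalences, finite homotopy products and hypercovers. For these cones every $N$ satisfies the hypothesis of Lemma \ref{limits}, by (H3), by (H2) and by the descent axiom for modules \cite[Assumption 1.3.2.2(3)]{hagII}, respectively. Moreover $\QCoh$ is a stack \cite[Theorem 1.3.7.2]{hagII}. So the comparison map for $\Alg_{\C V}(\mathcal O)$ lies over an equivalence and is an equivalence on all fibers.
\end{proof}

It follows that $\Alg_F(\mathcal O)$ and $\Str_M^{\mathcal O}$ are stacks, since homotopy pull-backs of stacks are computed pointwise.

An $A$-module $M$ is \emph{perfect} if it is dualizable in $\Ho\Mod(A)$. If $M^\vee$ is its dual, then $M\Lotimes_A-\simeq\mathbb R\Hom_A(M^\vee,-)$, see \cite[Definition 1.2.3.6 and Proposition 1.2.3.7]{hagII}. Derived extension of scalars is monoidal, so it preserves perfect modules.

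\begin{thm}\label{affine}
If $M$ is a perfect $A$-module, then $\Str^{\mathcal O}_M$ is an affine stack.
\end{thm}

We use the adjoint functor theorem in the following form: a complete and locally small $\infty$-category has an initial object if it has a small \emph{weakly initial} set, that is, a small set of objects such that every object receives a map from one of them \cite[Proposition 2.3.2]{nrs}.

\begin{proof}
We may assume that $A$ is a cofibrant commutative algebra and that $M$ is a cofibrant $A$-module. We must show that $\Str_M^{\mathcal O}$ is corepresentable on the $\infty$-category of commutative $A$-algebras. Equivalently, its $\infty$-category of elements $\mathcal E$, formed by the pairs $(B,x)$ with $x\in\Str^{\mathcal O}_M(B)$, must have an initial object.

The functor $M\Lotimes_A-$ preserves limits because $M$ is perfect. So Lemma \ref{limits} applies to $N=M\otimes_AB$ whenever $B\to B_i$ is a homotopy limit cone of commutative $A$-algebras. Thus $\Str_M^{\mathcal O}$ preserves small products and pull-backs, hence all small limits, and $\mathcal E$ is complete. It is locally small because the path spaces of each $\Str_M^{\mathcal O}(B)$ are essentially small.

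It remains to find a weakly initial set. Let $\C T$ be the ordinary category of triples $(B,X,f)$, where $B$ is a commutative $A$-algebra, $X$ is an object of $\mathcal O(\Mod(B))$, and $f\colon M\otimes_AB\to X$ is a weak equivalence of $B$-modules. A morphism is a pair of maps $B\to B'$, $X\to X'$ preserving all the structure. If we allow $f$ to be any $B$-linear map, a triple is a pair of $A$-modules with finitely many structure maps subject to equations, and such triples form an accessible category \cite[2.72 and 2.76]{ar}. The weak equivalences of a combinatorial model category form an accessible and accessibly embedded subcategory of its category of arrows \cite[Corollary A.2.6.6]{htt}. Its preimage $\C T$ under the accessible functor $(B,X,f)\mapsto f$ is therefore accessible \cite[2.50]{ar}. In particular $\C T$ has a small weakly initial set.

Every triple defines an object of $\mathcal E$. Every object of $\mathcal E$ arises in this way up to equivalence, since $M\otimes_AB$ is cofibrant and $X$ can be taken fibrant. A morphism of triples gives a map $X\Lotimes_BB'\to X'$ in $\mathcal A(B')$ compatible with the equivalences from $M\otimes_AB'$. This map is then an equivalence, so it defines a morphism in $\mathcal E$. Hence a weakly initial set in $\C T$ gives one in $\mathcal E$.
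\end{proof}

\section{The stack of units}\label{final}

An algebra $X$ in $\Mod(A)$ defines a morphism $\Spec(A)\to\Alg_{\C V}(\Ass)$. By Corollary \ref{descent} and Yoneda's lemma, every morphism from an affine stack is of this form. Let $U_X\to\Spec(A)$ be the homotopy pull-back of \eqref{forget} along it. By Theorem \ref{unique} and Proposition \ref{existence}, its value on a commutative $A$-algebra $B$ is
\begin{equation}\label{UX}
U_X(B)\simeq\begin{cases}*&\text{if $X\Lotimes_AB$ has a quasi-unit,}\\ \varnothing&\text{otherwise.}\end{cases}
\end{equation}

We recall the finiteness notions of \cite[Definitions 1.2.3.1 and 1.3.6.4]{hagII}. An object $K$ of a model category is \emph{homotopically finitely presented} if $\Map(K,-)$ preserves filtered homotopy colimits. An affine stack over $\Spec(A)$ is \emph{finitely presented} if it preserves filtered homotopy colimits as a functor on commutative $A$-algebras. A morphism of stacks is \emph{categorically locally finitely presented} if its homotopy pull-back to every $\Spec(A)$ has this same property.

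\begin{prop}\label{units}
Let $X$ be an algebra in $\Mod(A)$ whose underlying module $M$ is perfect. Then $U_X$ is affine. Under the hypotheses of Theorem \ref{main}(3), it is finitely presented over $\Spec(A)$.
\end{prop}

\begin{proof}
The algebra structure is a section $\Spec(A)\to\Str_M^{\Ass}$, and $U_X$ is the homotopy pull-back of \eqref{forgetM} along it. By Theorem \ref{affine} this is a homotopy fiber product of affine stacks, so it is affine.

Assume now the hypotheses of Theorem \ref{main}(3), and take $X$ cofibrant. Filtered colimits of modules and of commutative algebras are computed in $\C V$. They therefore preserve weak equivalences and are homotopy colimits. The functor $\pi_0$ is corepresented in $\Ho\C V$ by the tensor unit, so it preserves them. Hence, for every perfect $A$-module $N$, the functor
$$B\longmapsto[N,M\otimes_AB]\cong\pi_0(N^\vee\otimes_AM\otimes_AB)$$
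preserves filtered colimits. Here $N^\vee$ is a cofibrant model of the dual, and brackets denote morphisms in $\Ho\Mod(A)$.

By adjunction, left and right multiplication in $X\otimes_AB$ give two maps
$$\ell,\rho\colon[A,M\otimes_AB]\To[M,M\otimes_AB],$$
natural in $B$. An element $u$ is a quasi-unit exactly when $\ell(u)$ and $\rho(u)$ both equal the canonical map $M\to M\otimes_AB$. Let $B=\operatorname{colim}_iB_i$ be a filtered colimit. If $U_X(B)$ is empty, then so are all the $U_X(B_i)$. Otherwise there is a quasi-unit over $B$. It comes from some $B_i$ by the case $N=A$ above, and after increasing $i$ the two equations hold over $B_i$ by the case $N=M$. By \eqref{UX}, $U_X(B_k)$ is then contractible for every $i\to k$. In both cases $\operatorname{hocolim}_iU_X(B_i)\to U_X(B)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The first claim is Theorem \ref{affine}. The homotopy pull-backs of $\Alg_F(\phi)$ to affine stacks are of the form $U_X$ with $X$ perfect as a module, so the second claim follows from Proposition \ref{units}.

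(2) By Theorem \ref{unique}, \eqref{forget} is a homotopy monomorphism at every commutative algebra. Its homotopy diagonal is therefore an equivalence, which means that it is a monomorphism of stacks. The other two morphisms are homotopy pull-backs of it.

(3) The claim about $\Alg_F(\phi)$ is Proposition \ref{units}. Write $\Str_M^{\Ass}\simeq\Spec(A')$. Its projection to $\Alg_{\C V}(\Ass)$ classifies an algebra $X$ with perfect underlying module $M\Lotimes_AA'$, and \eqref{forgetM} is the morphism $U_X\to\Spec(A')$. So Proposition \ref{units} applies again.
\end{proof}

\begin{rem}\label{hypotheses}
In \cite[Theorem 1.3(3)]{muro}, the tensor unit is finitely presented, and $\C V$ is locally finitely presentable and finitely generated, that is, its generating (trivial) cofibrations have finitely presentable sources and targets. Weak equivalences are then closed under filtered colimits. Indeed, factor an objectwise weak equivalence of filtered diagrams as a projective trivial cofibration followed by an objectwise trivial fibration. The colimit of the first map is a trivial cofibration, and the colimit of the second has the right lifting property with respect to the generating cofibrations. The same closure property holds if $\C V$ is compactly generated \cite[Proposition 1.2.3.5]{hagII}, which is the form in which the hypothesis is used in \cite[\S6]{muro}.
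\end{rem}

\end{document}
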